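\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}

\title{A self-contained proof of the Brown--Erd\H os--S\'os conjecture in groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Long proved that every dense subset of the multiplication table of a large group has a subgrid isomorphic to the addition table of a long interval in a cyclic group, or of a large elementary abelian group. This implies a strong form of the Brown--Erd\H os--S\'os conjecture for groups. His proof quotes the multidimensional Szemer\'edi theorem, the density Hales--Jewett theorem and Pyber's theorem on abelian subgroups. We give a short proof that assumes only undergraduate algebra and probability. Both kinds of subgrid come from one application of a form of the simplex removal lemma, which we prove in about two pages by recoding arbitrary colourings as quasirandom ones.
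\end{abstract}

\section{Introduction}

A $(v,t)$-configuration in a hypergraph is a set of $t$ edges on at most $v$ vertices. Brown, Erd\H os and S\'os~\cite{BES} conjectured that, for every $t\ge3$, a positive density of pairs cannot be covered by the edges of a large 3-uniform hypergraph without creating a $(t+3,t)$-configuration. The case $t=3$ is a theorem of Ruzsa and Szemer\'edi~\cite{RS}. Solymosi~\cite{S} proposed the following special case, and proved it for $t=4$.

\begin{conjecture}\label{BESG}
For all $t\ge 3$ and $\epsilon>0$, if $G$ is a sufficiently large finite group, then any $\epsilon|G|^2$ of the triples $(a,b,ab)$ include a $(t+3,t)$-configuration.
\end{conjecture}

After further progress by Solymosi and Wong~\cite{SW}, Conjecture~\ref{BESG} was proved independently by Long~\cite{Long} and by Nenadov, Sudakov and Tyomkyn~\cite{NST}. Both papers also find $t$ triples on $\mathcal O(\sqrt t)$ vertices. Wong~\cite{W} gave an elementary proof of a weaker bound, with a constant depending on $\epsilon$. Long obtains his results from a structural statement, Theorem~\ref{thm} below, which is the subject of this note.

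The proofs in~\cite{Long,NST} pass to a large abelian subgroup, using theorems of Pyber~\cite{Pyber} and of Erd\H os and Straus~\cite{ES} respectively. They then quote the multidimensional Szemer\'edi theorem in one case and the multidimensional density Hales--Jewett theorem in the other. Nearly all the difficulty lies in these two density theorems. The shortest route to them that we know is the recent proof of density Hales--Jewett by Hubi\v cka, Kone\v cn\'y and Todor\v cevi\'c~\cite{HKT}. It is an induction on the alphabet, each step of which passes from lines to subspaces, tiles insensitive sets by subspaces, and combines an extremal estimate with a block substitution.

We prove Theorem~\ref{thm} without quoting any density theorem. Viewing a suitable subgroup as a ring, we treat both cases with a single statement about simplices, Proposition~\ref{simplex}. This way of finding homothetic copies goes back to Frankl and R\"odl~\cite{FR} and Solymosi~\cite{S2}, and was used over finite fields and rings by R\"odl, Schacht, Tengan and Tokushige~\cite{RSTT}.

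Proposition~\ref{simplex} is a form of the hypergraph removal lemma~\cite{G,NRS,RSk,T}, and we state it as Lim~\cite{Lim} does. Our main contribution is its proof. Lim's recent proof runs two interlocking inductions, one for regularity and one for the sizes of cells, and needs a sampling argument to work inside small cells. We instead replace the given sets by random colourings whose cells all have almost the same probability. One short induction produces these colourings, and counting then takes only a telescoping sum.

The ingredients have clear precedents. Lemma~\ref{all} is a randomised, partite version of the regularity lemma that Elek and Szegedy~\cite[Theorem~2]{ESz} proved using ultraproducts; see also the regular approximation lemma of R\"odl and Schacht~\cite{RSch}. Our use of it is a finite analogue of the Lebesgue density argument in~\cite{ESz}. The choice of a coarse and a fine partition is the strong regularity argument of~\cite{AFKS,T}. Coding a random variable by a uniform point of $[0,1)$ is standard in the theory of exchangeable arrays~\cite{K}, and Zhao~\cite{Z} stacks intervals in a similar way to construct hypergraph limits.

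\section{Notation and Statements}

Throughout, $[k]=\{0,\dots,k-1\}$ and $\Z_n=\Z/n\Z$.

\begin{definition}
The \emph{multiplication table} of a group $G$ is the grid $G\times G$ in which the entry $(a,b)$ has label $ab$. Its rows, columns and labels are the vertices of a tripartite hypergraph with one edge for each entry. The \emph{addition table} of a subset $X$ of an abelian group is the grid $X\times X$ labelled by sums.
\end{definition}

\begin{definition}
A \emph{subgrid} of $A\subseteq G\times G$ is a product $X\times Y\subseteq A$ with its labels. Two labelled grids are \emph{isomorphic} if one becomes the other on renaming its rows, columns and labels bijectively.
\end{definition}

\begin{theorem}[Long~\cite{Long}]\label{thm}
For all positive integers $k,m$ and all $\epsilon>0$ there is an $N$ with the following property. If $G$ is a finite group with $|G|>N$, and $A\subseteq G\times G$ satisfies $|A|\ge\epsilon|G|^2$, then $A$ has a subgrid isomorphic to the addition table of
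\begin{enumerate}
\item[(i)] $[k]\subseteq\Z_K$ for some $K\ge k$, or
\item[(ii)] $\Z_p^m$ for some prime $p<k$.
\end{enumerate}
\end{theorem}

\begin{remark}
The theorem contains Szemer\'edi's theorem. Indeed, take $G=\Z_n$ for a large prime $n$, and $A=X\times\Z_n$. Then (ii) is impossible, and the rows of a subgrid as in (i) form a $k$-term progression in $X$.
\end{remark}

\section{Proof of Theorem~\ref{thm}}

We need one combinatorial fact and one algebraic fact. The first is proved in Section~\ref{sec:simplex}.

\begin{proposition}\label{simplex}
For all $\ell\ge2$ and $\epsilon>0$ there is a $\delta>0$ with the following property. Let $V$ be a nonempty finite set, let $\mu$ be the uniform probability measure on $V^\ell$, and let $\lambda$ be a probability measure on $V^\ell$ whose projection to any $\ell-1$ coordinates is uniform. Let $A_1,\dots,A_\ell\subseteq V^\ell$, where membership of $A_j$ does not depend on the $j$th coordinate. Then
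\[
\lambda(A_1\cap\dots\cap A_\ell)\ge\epsilon
\quad\Longrightarrow\quad
\mu(A_1\cap\dots\cap A_\ell)\ge\delta.
\]
\end{proposition}

The second is classical (compare~\cite{ES}), and we include the standard argument.

\begin{lemma}\label{group}
For every positive integer $T$, every sufficiently large finite group $G$ has a cyclic or elementary abelian subgroup of order at least $T$.
\end{lemma}

\begin{proof}
Suppose that $G$ has no such subgroup. All primes dividing $|G|$ are then less than $T$, so it is enough to bound the order of each Sylow $p$-subgroup $P$ in terms of $T$. Let $B$ be maximal among the abelian normal subgroups of $P$. The endomorphism $b\mapsto b^p$ of $B$ has an elementary abelian kernel, and its $T$th iterate is trivial because all elements have order less than $T$. Hence $|B|\le T^T$.

The centraliser $C$ of $B$ in $P$ equals $B$. Otherwise the normal subgroup $C/B$ of the $p$-group $P/B$ would contain a nontrivial central element $yB$ of $P/B$, and $\langle B,y\rangle$ would be a larger abelian normal subgroup. So $P/B$ acts faithfully on $B$ by conjugation, and $|P|\le|B|\cdot|B|!$.
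\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
The case $k=1$ is trivial, so let $k\ge2$. Put $\ell=k^{2m}$, take $\delta=\delta(\ell,\epsilon)$ from Proposition~\ref{simplex}, and fix an integer $T>\max(k^m,k^2/\delta)$. By Lemma~\ref{group}, if $G$ is large then there is an injective homomorphism $\varphi:(R,+)\to G$, where $R$ is a ring $\Z_n$ or a finite field, and $|R|\ge T$.

If $R$ has characteristic at least $k$, let $S=\{0,\dots,k-1\}\subseteq R$. Otherwise $R$ is a field of characteristic $p<k$, and we let $S$ be an additive subgroup isomorphic to $\Z_p^m$. List the elements of $S\times S$ as $v_1,\dots,v_\ell$, with repetitions if necessary. For $x\in R^\ell$ put
\[
z(x)=\sum_i x_iv_i\in R^2,\qquad d(x)=-\sum_i x_i\in R,
\]
and let $\lambda$ be uniform on $\{x:d(x)=0\}$. Its projection to any $\ell-1$ coordinates is uniform.

Given $g,h\in G$, define $\psi:R^2\to G^2$ by $\psi(y,y')=(g\varphi(y),\varphi(y')h)$. This entry has label $g\varphi(y+y')h$, so $\psi$ is an isomorphism from the addition table of $R$ onto a subgrid of $G\times G$. If $g,h$ are independent and uniform, then the image of any given point is uniform in $G^2$. We may therefore fix $g,h$ such that $\lambda\{x:\psi(z(x))\in A\}\ge\epsilon$. Let
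\[
A_j=\{x\in R^\ell:\psi(z(x)+d(x)v_j)\in A\}.
\]
The point $z(x)+d(x)v_j=\sum_i x_i(v_i-v_j)$ does not depend on $x_j$. Also $\lambda(\bigcap_jA_j)\ge\epsilon$, since $d$ vanishes on the support of $\lambda$. Proposition~\ref{simplex} gives $\mu(\bigcap_jA_j)\ge\delta$.

There are at most $k^2$ elements $d\in R$ with $|dS|<|S|$: in a field only $0$, and in $\Z_n$ only the elements of order less than $k$. As $d(x)$ is uniform under $\mu$ and $k^2/|R|<\delta$, there is an $x\in\bigcap_jA_j$ for which $d=d(x)$ satisfies $|dS|=|S|$. Then $\psi(z(x)+dS\times dS)$ is a subgrid of $A$ isomorphic to the addition table of $dS$. For the first choice of $S$, the element $d$ generates a cyclic group of order $K\ge k$, and we have (i). For the second, $dS\cong\Z_p^m$, and we have (ii).
\end{proof}

\section{Finding many simplices}\label{sec:simplex}

We now prove Proposition~\ref{simplex}. Let $I=\{1,\dots,\ell\}$. Unless we say otherwise, $x$ is uniform in $V^I$, and $x_e\in V^e$ is its restriction to a set $e\subseteq I$. None of the constants below depends on $V$. A random variable $X$ can be \emph{guessed from $Y$ with error $\gamma$} if $\PP(X\ne F(Y))\le\gamma$ for some function $F$.

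\begin{definition}
Let $e\subseteq I$ be nonempty. A \emph{cylinder intersection} in $V^e$ is a set $\bigcap_{i\in e}B_i$, where membership of $B_i$ does not depend on coordinate $i$. A \emph{random colouring} of $V^e$ with $L$ colours is a random variable $c=c(x_e,u_e)\in[L]$. Here the \emph{seeds} $u_e$ are uniform in $[0,1)$, and are independent of each other and of $x$. We call $c$ \emph{$\eta$-uniform} if
\[
\left|\PP(c=a,\ x_e\in C)-\frac1L\,\PP(x_e\in C)\right|\le\eta
\]
for every colour $a$ and every cylinder intersection $C$.
\end{definition}

The first lemma splits any colouring into a uniform colouring and information of lower order. We encode using a fine partition, which makes the result very uniform, but decode using a coarse one, which keeps the information of lower order small.

\begin{lemma}\label{one}
For all positive integers $r,L$ and every function $\eta:\{0,1,\dots\}\to(0,1]$ there is an $s^*$ with the following property. For every $\chi:V^e\to[r]$ there are $s\le s^*$, a partition $\cP$ of $V^e$ generated by at most $s$ cylinder intersections, and an $\eta(s)$-uniform random colouring $c$ with $L$ colours, such that $\chi(x_e)$ can be guessed from $c$ and the $\cP$-cell of $x_e$ with error $4r/L$.
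\end{lemma}

\begin{proof}
For a partition $\cP$, let $\pi_\cP\in\mathbb R^r$ be the distribution of $\chi$ on the cell containing $x_e$. If $\cQ$ refines $\cP$, put $\Delta(\cP,\cQ)=\E\|\pi_\cQ-\pi_\cP\|_1$. By Pythagoras and Cauchy--Schwarz,
\[
\E\|\pi_\cQ\|_2^2-\E\|\pi_\cP\|_2^2=\E\|\pi_\cQ-\pi_\cP\|_2^2\ge\Delta(\cP,\cQ)^2/r.
\]
Since $0\le\|\pi_\cP\|_2^2\le1$, a chain of refinements has at most $r/\alpha^2$ steps with $\Delta>\alpha$.

\emph{The partitions.} Let $\cP_0$ be trivial and $s_0=0$. Starting from $\cP_i$, refine by one cylinder intersection at a time, for as long as this can be done with $\Delta>\eta(s_i)$. Call the result $\cP_{i+1}$. It is generated by at most $s_{i+1}=s_i+\lfloor r/\eta(s_i)^2\rfloor$ cylinder intersections. Some $i\le rL^2$ satisfies $\Delta(\cP_i,\cP_{i+1})\le1/L$. Put $\cP=\cP_i$, $\cQ=\cP_{i+1}$, $s=s_i$ and $s^*=s_{rL^2}$.

\emph{Encoding.} Divide $[0,1)$ into consecutive intervals, numbered by $[r]$, whose lengths are the entries of $\pi_\cQ$. Use the seed to pick a uniform point $\xi$ in interval number $\chi(x_e)$. Conditional on any cell of $\cQ$, the point $\xi$ is uniform in $[0,1)$. Set $c=\lfloor L\xi\rfloor$.

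Fix a colour $a$ and a cylinder intersection $C$, and let $\cQ'$ be $\cQ$ refined by $C$. The probability that $c=a$ given $x_e$ is entry $\chi(x_e)$ of a vector $\kappa\in[0,1]^r$ which depends only on the $\cQ$-cell of $x_e$. Moreover $\langle\kappa,\pi_\cQ\rangle=1/L$, because $\xi$ is uniform on that cell. Averaging over the cells of $\cQ'$ gives
\[
\left|\PP(c=a,\ x_e\in C)-\frac1L\,\PP(x_e\in C)\right|
=\bigl|\E\,1_C\langle\kappa,\pi_{\cQ'}-\pi_\cQ\rangle\bigr|
\le\Delta(\cQ,\cQ')\le\eta(s),
\]
where the last step holds because the refinement stopped at $\cQ$.

\emph{Decoding.} Divide $[0,1)$ according to $\pi_\cP$ instead, and guess the number of the interval containing $c/L$. Each division point moves by at most $\|\pi_\cQ-\pi_\cP\|_1$, and $|\xi-c/L|<1/L$. So the guess is right unless $\xi$ lies within $\|\pi_\cQ-\pi_\cP\|_1+1/L$ of one of the $r-1$ original division points. Conditioning on the $\cQ$-cell, we see that this has probability at most $2r(\Delta(\cP,\cQ)+1/L)\le4r/L$.
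\end{proof}

Next we encode the information of lower order in the same way.

\begin{lemma}\label{all}
Let $\cE$ be a family of nonempty subsets of $I$, closed under taking nonempty subsets. For all $r\ge1$ and $0<\gamma\le1$ there is an $M_0=M_0(\cE,r,\gamma)$ with the following property. Given maps $\chi_e:V^e\to[r]$ for $e\in\cE$, there are random colourings $c_e$ of $V^e$, with $L_e$ colours, such that
\begin{enumerate}
\item[(a)] the product $M=\prod_{e\in\cE}L_e$ is at most $M_0$, and every $c_e$ is $(\gamma/M)$-uniform;
\item[(b)] every $\chi_e(x_e)$ can be guessed from $(c_f)_{\emptyset\ne f\subseteq e}$ with error $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|\cE|$, the empty family being trivial. Let $e$ be maximal in $\cE$, and put
\[
\cE'=\cE\setminus\{e\},\qquad L=\lceil8r/\gamma\rceil,\qquad
\gamma'=\frac{\gamma}{2\ell L},\qquad M_1(s)=L\cdot M_0(\cE',2^sr,\gamma').
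\]
Apply Lemma~\ref{one} to $\chi_e$ with $\eta(s)=\gamma/M_1(s)$, obtaining $s\le s^*$, a partition $\cP$ and a colouring $c_e$ with $L_e=L$ colours.

Each cylinder intersection generating $\cP$ has the form $\bigcap_{i\in e}B_i$, and we may regard $B_i$ as a subset of $V^{e\setminus\{i\}}$. For each $i\in e$, append to $\chi_{e\setminus\{i\}}$ the indicators of these at most $s$ sets $B_i$. The enlarged maps have at most $2^sr$ values, and together they determine the $\cP$-cell of $x_e$. (If $|e|=1$, then $\cP$ is trivial and we append nothing.) Apply the induction hypothesis to $\cE'$ with the enlarged maps and error $\gamma'$. This gives the remaining colourings $c_f$.

We have $M\le M_1(s)$, so $c_e$ is $(\gamma/M)$-uniform and we may take $M_0=\max_{s\le s^*}M_1(s)$. The other colourings are $(\gamma'L/M)$-uniform, which proves (a). For members of $\cE'$, (b) holds by induction. For $e$, first guess the $\cP$-cell of $x_e$, and then use $c_e$ to guess $\chi_e(x_e)$. The error is at most $\ell\gamma'+4r/L\le\gamma$.
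\end{proof}

\begin{proof}[Proof of Proposition~\ref{simplex}]
Choose $\gamma>0$ with $\ell(2\ell+1)\gamma<\epsilon$ and $(\ell+1)2^\ell\gamma\le1/4$. Apply Lemma~\ref{all} with $r=2$ to the family $\cE$ of all nonempty proper subsets of $I$, taking $\chi_{I\setminus\{j\}}$ to be the indicator of $A_j$ and the other maps to be constant. Write $\mathbf c=(c_e)_{e\in\cE}$, and write $\mathbf c_J$ for its restriction to the sets $e\subseteq J$.

\emph{Counting.} Let $J\subsetneq I$, let $D$ be an event determined by $x_J$ and $\mathbf c_J$, and let $\mathbf a\in\prod_e[L_e]$. We claim that
\begin{equation}\label{count}
\Bigl|\PP(D,\ \mathbf c=\mathbf a)-\PP(D,\ \mathbf c_J=\mathbf a_J)\prod_{e\not\subseteq J}L_e^{-1}\Bigr|\le\theta,
\qquad\text{where }\theta=\frac{2^\ell\gamma}{M}.
\end{equation}
Delete the conditions $c_e=a_e$ with $e\not\subseteq J$ one at a time, largest sets first. When it is the turn of $e$, fix all coordinates outside $e$ and all seeds except $u_e$. Every other remaining condition, including $D$, ignores $u_e$ and at least one coordinate of $e$. Together these conditions therefore define a cylinder intersection in $V^e$. By (a), replacing the condition $c_e=a_e$ by the factor $L_e^{-1}$ costs at most $\gamma/M$. Summing these errors proves~\eqref{count}.

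\emph{Choosing a cell.} For each $j$, with $J=I\setminus\{j\}$, part (b) gives a guess from $\mathbf c_J$ as to whether $x\in A_j$. Let $D_j$ be the event that this guess is wrong, and let $U_j$ be the event that $\PP(D_j\mid\mathbf c_J)>1/(2\ell)$. Then $\PP(D_j)\le\gamma$, and $\PP(U_j)\le2\ell\gamma$ by Markov's inequality.

The events $D_j$ and $U_j$ do not depend on $x_j$, so their probabilities are unchanged if $x$ is drawn from $\lambda$, still independently of the seeds. Since $\ell(2\ell+1)\gamma<\epsilon$, some outcome has $x\in\bigcap_jA_j$ and avoids every $D_j$ and $U_j$. Let $\mathbf a$ be the value of $\mathbf c$ at this outcome. For every $j$, the guess made from $\mathbf a_J$ is that $x\in A_j$, and
\[
\PP(D_j,\ \mathbf c_J=\mathbf a_J)\le\frac{1}{2\ell}\,\PP(\mathbf c_J=\mathbf a_J).
\]
Here and below $x$ is uniform again. Applying~\eqref{count} to $D_j$ and to the certain event turns this into
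\[
\PP(D_j,\ \mathbf c=\mathbf a)\le\frac{\PP(\mathbf c=\mathbf a)+\theta}{2\ell}+\theta.
\]
Also $\PP(\mathbf c=\mathbf a)\ge1/M-\theta$, by~\eqref{count} with $J=\emptyset$. If $\mathbf c=\mathbf a$ and no guess is wrong, then $x$ lies in every $A_j$. Hence
\[
\mu\Bigl(\bigcap_jA_j\Bigr)
\ge\PP(\mathbf c=\mathbf a)-\sum_j\PP(D_j,\ \mathbf c=\mathbf a)
\ge\frac1{2M}-(\ell+1)\theta\ge\frac1{4M},
\]
and we may take $\delta=1/(4M_0)$.
\end{proof}

This completes the proof of Theorem~\ref{thm}.

\section{Finding locally dense configurations}

For completeness we recall how Conjecture~\ref{BESG} follows. The constructions in this section are from~\cite{Long,NST}, where the constant in front of $\sqrt t$ is studied more closely.

\begin{corollary}
Let $t\ge3$ and $\epsilon>0$. If $G$ is sufficiently large, then every subset of its multiplication table of density at least $\epsilon$ contains a $(t+3,t)$-configuration and an $(8\sqrt t,t)$-configuration.
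\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm} with $k=m=t$. In case (i), take the first $t$ of the entries $(0,0),(0,1),(1,0),(1,1),(2,0),\dots$. The first two span five vertices, and each later entry adds at most one. In case (ii), start with $(0,0)$, and for each basis vector $b$ in turn append
\[
(0,b),\ (b,0),\ (b,b),\ \dots,\ ((p-1)b,0),\ ((p-1)b,b).
\]
The first entry of each block adds two vertices, the last adds none, and the others add at most one. Again the first $t$ entries span at most $t+3$ vertices.

For the second assertion it suffices to find a set $X$ with $\sqrt t\le|X|\le2\sqrt t$ and $|X+X|\le2|X|$, and take $t$ entries of $X\times X$. In case (i), let $X=[\lceil\sqrt t\,\rceil]$. In case (ii), choose $i$ with $p^i\le\sqrt t<p^{i+1}$, and let $X=\Z_p^i\times[\lceil\sqrt t/p^i\rceil]$ inside a copy of $\Z_p^{i+1}$.
\end{proof}

\section{Concluding remarks}

The proof is finitary and effective, but each step of the induction in Lemma~\ref{all} iterates the bound from the previous step. The resulting $N$ is of Ackermann type, and we claim no quantitative improvement.

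Section~\ref{sec:simplex} uses no algebra. The group is needed only to supply copies of the addition table of a large ring that cover the multiplication table evenly. A general Latin square need not have such copies, so the argument does not extend to the full Brown--Erd\H os--S\'os conjecture.

\end{document}
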